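\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\Z}{\widetilde{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\db}{\overline{\partial}}

\title[Equidistribution of zeros of random sections]
{A short proof of equidistribution for zeros of random holomorphic sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bayraktar's theorem that the common zeros of
independent random holomorphic sections of high powers of a positive line
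bundle are asymptotically distributed, in expectation and almost surely,
according to the powers of a weighted extremal current. The argument consists
of a one-point small ball estimate and the Poincar\'e--Lelong formula. It
applies to every projective manifold of dimension $m$ and to real or complex
coefficients with bounded density and a finite logarithmic moment of order
$m+1$. This order cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the common zeros of $k$ independent random sections of
$L^{\otimes n}$ as $n\to\infty$, where $L$ is a positive line bundle on a
projective manifold $X$ of dimension $m$. The sections are combinations, with
i.i.d.\ coefficients, of a basis that is orthonormal on a weighted compact set
$(K,q)$. Bayraktar \cite[Theorem 1.1]{Bay} proved that the normalized zero
currents converge in expectation to the $k$-th power of the extremal current of
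$(K,q)$, and that they converge almost surely when $X$ is homogeneous. Our
purpose is to give a short proof of both statements that does not need
homogeneity.

For Gaussian sections the subject goes back to Shiffman and Zelditch \cite{SZ}.
Higher codimension was treated by Dinh and Sibony \cite{DS} with meromorphic
transforms, and by Bloom and Shiffman \cite{BS} and Shiffman \cite{Sh} through
expectations and variances. For non-Gaussian coefficients, direct arguments are
available when $k=1$; see Bloom and Levenberg \cite{BL}, Bayraktar, Coman and
Marinescu \cite{BCM}, and Bayraktar, Bloom and Levenberg \cite{BBL}.

For $k>1$ the known arguments are longer. The one in \cite{Bay} computes the
expected current, bounds the variance, applies the law of large numbers, and
then uses super-potentials (see also \cite[\S2.3]{BCHM}). G\"uny\"uz \cite{G}
removed the homogeneity assumption by the variance method of Bojnik and
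G\"uny\"uz \cite{BG}. That method again needs one induction on $k$ for the
expectation and another for the variance. Moreover, its summability hypothesis
excludes some of the laws allowed in \cite{Bay} when $m\geq2$
(Example \ref{exvar}).

\subsection{The setting}\label{set}
Let $h$ be a smooth hermitian metric on $L$ with curvature form $\omega>0$. We
write $\|s(x)\|$ for the pointwise norm it induces on $L^{\otimes n}$, and
$dd^c=\frac{i}{\pi}\partial\db$. Let $K\subset X$ be compact and
non-pluripolar, and let $q:K\to\R$ be continuous. We assume that $(K,q)$ is
\textit{regular}, which means that
$$V:=V_{K,q}=\sup\{\varphi:\ \varphi\text{ is $\omega$-psh on }X,\
\varphi\leq q\text{ on }K\}$$
is continuous. Then $V$ is $\omega$-psh and $V\leq q$ on $K$. The
\textit{extremal current} is $T:=T_{K,q}=\omega+dd^cV$.

Let $\tau$ be a finite positive measure on $K$ with the
\textit{Bernstein--Markov property}: there are constants $M_n$ with
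$\limsup M_n^{1/n}\leq1$ such that
\begin{equation}\label{BM}
\max_K\|s\|e^{-nq}\leq M_n\Big(\int_K\|s\|^2e^{-2nq}\,d\tau\Big)^{1/2}
\quad\text{for all }s\in H^0(X,L^{\otimes n}).
\end{equation}
Choose any basis $S^n_1,\dots,S^n_{d_n}$ of $H^0(X,L^{\otimes n})$ that is
orthonormal for the $L^2$-norm on the right. Recall that $d_n=O(n^m)$. A
\textit{random section} is
$$s_n=\sum_{j=1}^{d_n}a^{(n)}_jS^n_j,$$
where the $a_j^{(n)}$ are independent copies of a real or complex random
variable $a$. We assume that
\begin{gather}
a\text{ has a density bounded by a constant $M$, on $\R$ or on $\C$
respectively},\label{h1}\\
\E\big[(\log^+|a|)^{m+1}\big]<\infty.\label{h2}
\end{gather}
The hypotheses of \cite{Bay} are \eqref{h1} and
$\prob\{\log|a|>R\}=O(R^{-\rho})$ for some $\rho>m+1$. The latter implies
\eqref{h2}.

Take independent copies $s_n^1,\dots,s_n^m$ of $s_n$, and set
$$Z_n^k:=\{s_n^1=\dots=s_n^k=0\},\qquad \Z_n^k:=n^{-k}[Z_n^k],\qquad Z_n^0:=X.$$
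The expected zero current is given by
$\la\E[\Z_n^k],\Phi\ra:=\E\la\Z_n^k,\Phi\ra$. Throughout, $n$ is large enough
for $L^{\otimes n}$ to be very ample.

\begin{thm}\label{main}
Let $L$ be a positive line bundle on a projective manifold $X$ of dimension
$m$, let $(K,q)$ be regular, and assume \eqref{BM}, \eqref{h1} and \eqref{h2}.
Then for $1\leq k\leq m$,
$$\E[\Z_n^k]\to T_{K,q}^k\qquad\text{and, almost surely,}\qquad
\Z_n^k\to T_{K,q}^k$$
in the sense of currents as $n\to\infty$.
\end{thm}

The proof compares two formulas. The current $\Z_n^k$ is obtained from
$\Z_n^{k-1}$ and the potential $u_n=\frac1n\log\|s_n^k\|$ in the same way that
$T^k$ is obtained from $T^{k-1}$ and $V$. So it is enough that $u_n-V$ be small
in $L^1$ of the trace measure of $\Z_n^{k-1}$. This measure has fixed mass and
is independent of $s_n^k$, and nothing else about it matters. Indeed, $u_n$ is
eventually below $V+3\epsilon$ everywhere, while at each point the expected
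amount by which it falls below $V-2\epsilon$ is exponentially small. The
convergence of expectations then follows by dominated convergence. There are no
variances, no formula for the expected current, no super-potentials, and no
appeal to the continuity of the Monge--Amp\`ere operator.

Several ingredients are borrowed. Restricting one section to the zero set of
the others is the basis of the inductions in \cite{Sh,Bay,BG}. The
Borel--Cantelli bound on the coefficients, and the small ball bound obtained by
isolating the largest basis element, are as in \cite{BL}. For $k=1$, the
variance is avoided in \cite{BCM} by integrating a one-point estimate against a
fixed volume form. Marinescu and Vu \cite[\S5]{MV} estimate integrals of the
potential of a random polynomial over a fixed subvariety. The step added here
is Proposition \ref{key}, in which the measure is arbitrary and may be random,
so that the case $k>1$ becomes the same as the case $k=1$. Section \ref{prelim}
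is standard. It includes a proof of the Bergman kernel asymptotics from
H\"ormander's estimate, so that no lemma of \cite{Bay} is needed.

\subsection{Orthogonal polynomial ensembles}
Let $K\subset\C^m$ be a locally regular compact set and let $Q:K\to\R$ be
continuous. Denote by $V_Q$ the upper envelope of the psh functions $u$ on
$\C^m$ with $u\leq\log^+|z|+O(1)$ and $u\leq Q$ on $K$. Take $X=\mathbb{P}^m$,
$L=\mathcal{O}(1)$ with the Fubini--Study metric, and
$q=Q-\frac12\log(1+|z|^2)$. Then $(K,q)$ is regular and $T=dd^cV_Q$ on $\C^m$
(see \cite{Si,GZ} and \cite[\S1.2]{Bay}). The sections of $L^{\otimes n}$ are
the polynomials of degree at most $n$, with the norm of $L^2(e^{-2nQ}\tau)$.
Theorem \ref{main} therefore contains the following form of
\cite[Theorem 1.2]{Bay}.

\begin{thm}
Assume \eqref{BM}, \eqref{h1} and \eqref{h2}, and let $1\leq k\leq m$. The
normalized zero currents of $k$ independent random polynomials of degree $n$
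converge to $(dd^cV_Q)^k$, in expectation and almost surely.
\end{thm}

\subsection{Examples}
The two examples below are not used in the proof. In both, $a$ is rotation
invariant and $\prob\{\log|a|>R\}=R^{-\rho}$ for $R\geq1$, so that \eqref{h1}
holds. Let $A_n(t)$ be the event that one coefficient of $s_n^1$ has modulus
greater than $e^{4t}$ and all the others have modulus at most $e^t$. For
$t\geq1$,
$$\prob(A_n(t))=d_n(4t)^{-\rho}(1-t^{-\rho})^{d_n-1}.$$

\begin{example}[The order $m+1$ is sharp]
Let $K$ be the closed unit polydisc, $Q=0$, and $\tau$ the Haar probability
measure on the unit torus. The monomials $z^J$, $|J|\leq n$, are orthonormal
and $T^m=\tau$. Take $\rho=m+1$, so that $\log^+|a|$ has finite moments of
every order less than $m+1$. The events $A_n(n)$ are independent and have
probability comparable to $1/n$. Hence infinitely many of them occur, almost
surely. On $U=\{e^{-1}<|z_i|<e\text{ for all }i\}$ we have
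$e^{-n}\leq|z^J|\leq e^n$. So on $A_n(n)$ the polynomial $s_n^1$ has modulus at
least $e^{3n}-d_ne^{2n}>0$ on $U$, for large $n$, and $Z_n^k$ misses $U$. But
$T^k\neq0$ on $U$, because $T^m\neq0$ there. Thus almost sure convergence fails
for every $k$.
\end{example}

\begin{example}[The range of the variance bound]\label{exvar}
The summability hypothesis in \cite{BG,G} is $\sum_nD_n^{2/\alpha}n^{-2}<\infty$,
where $\alpha\geq2$ and $D_n$ bounds
$\E\big|\log|\sum_ja_j^{(n)}v_j|\big|^\alpha$ for all unit vectors $v$. Take
$v_j=d_n^{-1/2}$ and $t=d_n^{1/\rho}$. Then $\prob(A_n(t))\geq4^{-\rho}/e$, and
on this event $|\sum_ja_j^{(n)}v_j|\geq e^t$ for large $n$. Hence
$D_n^{1/\alpha}$ is at least of order $n^{m/\rho}$, and the series diverges if
$\rho\leq2m$. Theorem \ref{main} applies for all $\rho>m+1$.
\end{example}

\section{Preliminaries}\label{prelim}

\subsection{Positive closed currents}
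The powers of $T$ are the positive closed currents defined by Bedford and
Taylor \cite{BT} through $T^0=[X]$ and
\begin{equation}\label{BT}
\la T^k,\Phi\ra=\la T^{k-1},\ \omega\wedge\Phi+V\,dd^c\Phi\ra
\end{equation}
for smooth $(m-k,m-k)$-forms $\Phi$.

A positive current $R$ of bidimension $(p,p)$ has the trace measure
$\sigma=R\wedge\omega^p$. For a continuous $(p,p)$-form $\Psi$ and
$f\in L^1(\sigma)$,
\begin{equation}\label{trace}
|\la R,f\Psi\ra|\leq C\|\Psi\|_\infty\int_X|f|\,d\sigma,
\end{equation}
where $C$ depends only on $(X,\omega)$; see \cite[Chapter III, \S1]{DemBook}.
In particular, if positive currents of bounded mass converge on smooth forms,
then they converge on continuous forms.

\subsection{Holomorphic sections}\label{sections}
Let $Y\subset X$ be a compact complex submanifold of pure positive dimension.
By Bertini's theorem \cite[p.~137]{GH}, the sections
$s\in H^0(X,L^{\otimes n})$ for which $s|_Y$ does not vanish transversally lie
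in the zero set of a nonzero polynomial in the coefficients. Such a set is
Lebesgue null in $\C^{d_n}$, and its intersection with $\R^{d_n}$ is null in
$\R^{d_n}$. Apply this successively to $Y=Z_n^0,\dots,Z_n^{m-1}$, using
independence. Almost surely, for all $n$ and $k$, the section $s_n^k$ vanishes
transversally on $Z_n^{k-1}$, and $Z_n^k$ is a submanifold of codimension $k$.
The tuples with this property form an open set, on which $\Z_n^k$ depends
continuously on $(s_n^1,\dots,s_n^k)$. In particular $\Z_n^k$ is measurable.

The Poincar\'e--Lelong formula on the manifold $Z_n^{k-1}$ reads
\begin{equation}\label{PL}
\la\Z_n^k,\Phi\ra=\big\la\Z_n^{k-1},\ \omega\wedge\Phi
+\tfrac1n\log\|s_n^k\|\,dd^c\Phi\big\ra .
\end{equation}
Taking $\Phi=\omega^{m-k}$, which is closed, we see by induction that
\begin{equation}\label{mass}
\la\Z_n^k,\omega^{m-k}\ra=\int_X\omega^m\qquad(0\leq k\leq m).
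\end{equation}

\subsection{Global extremal function}
We use H\"ormander's estimate in the form due to Demailly
\cite[Th\'eor\`eme 5.1]{Dem}; see also \cite[Theorem 2.5]{CMM}.

\begin{thm}\label{Hor}
There is a constant $A=A(X,\omega)>0$ with the following property. Let $\psi$
be a quasi-psh function on $X$ with $n\omega+dd^c\psi\geq A\omega$. Let $f$ be
a smooth $\db$-closed $(0,1)$-form with values in $L^{\otimes n}$ such that
$I:=\int_X\|f\|^2e^{-2\psi}\omega^m<\infty$. Then there is a section $g$ with
$\db g=f$ and $\int_X\|g\|^2e^{-2\psi}\omega^m\leq I$.
\end{thm}

The next lemma is a uniform version of the Siciak--Zaharjuta theorem (compare
\cite[\S6]{GZ}). Its proof is the usual construction of peak sections.

\begin{lem}\label{peak}
Let $\epsilon>0$. For all large $n$ and every $x\in X$ there is
$s\in H^0(X,L^{\otimes n})$ with
$$\|s\|\leq e^{nV}\text{ on }X\qquad\text{and}\qquad
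\|s(x)\|\geq e^{n(V(x)-\epsilon)}.$$
\end{lem}

\begin{proof}
Put $\delta=\epsilon/3$. Since $V$ is continuous, we can choose finitely many
charts $z$, each defined near $\{|z|\leq3\}$, such that the balls $\{|z|<1\}$
cover $X$ and each chart carries a holomorphic frame $\eta$ of $L$ for which
$\log\|\eta\|-V$ oscillates by at most $\delta$. Fix a smooth function
$0\leq\chi(z)\leq1$ that equals $1$ on $\{|z|\leq2\}$ and is supported in
$\{|z|<3\}$. Constants $C$ below do not depend on $n$ or $x$.

Take a chart with $|z(x)|<1$, and scale $\eta$ so that
$\|\eta(x)\|=e^{V(x)}$. Then $\|\eta\|\leq e^{V+\delta}$ on the chart. The
function $\theta=m\chi\log|z-z(x)|$, extended by zero, satisfies
$\theta\leq C$ and $dd^c\theta\geq-C\omega$ on $X$, and $\theta\geq0$ on the
support of $\db\chi$. Fix $N\geq A+C$. For $n\geq N$ the weight
$\psi=(n-N)V+\theta$ satisfies
$$n\omega+dd^c\psi=(n-N)T+N\omega+dd^c\theta\geq A\omega.$$
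Theorem \ref{Hor} gives $g$ with $\db g=\db\chi\otimes\eta^{\otimes n}$ and
$\int_X\|g\|^2e^{-2\psi}\omega^m\leq Ce^{2n\delta}$. Near $x$ the section $g$
is holomorphic and $e^{-2\theta}=|z-z(x)|^{-2m}$ is not integrable, so
$g(x)=0$. Since $\psi\leq nV+C$, the holomorphic section
$t=\chi\eta^{\otimes n}-g$ satisfies
$$\|t(x)\|=e^{nV(x)},\qquad\int_X\|t\|^2e^{-2nV}\omega^m\leq Ce^{2n\delta}.$$
Every $y\in X$ is the center of a ball of radius $1$ in one of the charts. The
sub-mean value inequality on that ball and the oscillation bound give
$\|t(y)\|^2e^{-2nV(y)}\leq C^2e^{4n\delta}$. Take $s=C^{-1}e^{-2n\delta}t$,
with $n$ so large that $C\leq e^{n\delta}$.
\end{proof}

\subsection{Bergman kernel asymptotics}
Set $b_n(x):=\max_j\|S^n_j(x)\|$. The Bergman kernel on the diagonal lies
between $b_n^2$ and $d_nb_n^2$, so the following is the known asymptotic
formula for it (see \cite{BS} for the case of $\C^m$).

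\begin{prop}\label{bergman}
$\frac1n\log b_n\to V$ uniformly on $X$.
\end{prop}

\begin{proof}
The function $\frac1n\log(\|S_j^n\|/M_n)$ is $\omega$-psh, and it is at most
$q$ on $K$ by \eqref{BM}. Hence $b_n\leq M_ne^{nV}$ on $X$. Conversely, the
section $s$ of Lemma \ref{peak} satisfies $\|s\|\leq e^{nq}$ on $K$. Its
coordinates in the orthonormal basis are therefore bounded by $\tau(K)^{1/2}$,
and
$$e^{n(V(x)-\epsilon)}\leq\|s(x)\|\leq d_n\,\tau(K)^{1/2}\,b_n(x).\qedhere$$
\end{proof}

\section{Expected deviation from the extremal function}

In this section $s_n$ is a single random section and
$u_n:=\frac1n\log\|s_n\|$.

\begin{lem}\label{point}
Let $\epsilon>0$.
\begin{itemize}
\item[(1)] Almost surely, $u_n\leq V+3\epsilon$ on $X$ for all large $n$.
\item[(2)] For all large $n$ and every $x\in X$,
$\ \E\big[(V(x)-u_n(x)-2\epsilon)^+\big]\leq\pi Me^{-\epsilon n}$.
\end{itemize}
\end{lem}

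\begin{proof}
By Proposition \ref{bergman}, for large $n$ we have
$e^{n(V-\epsilon)}\leq b_n\leq e^{n(V+\epsilon)}$ on $X$, and also
$d_n\leq e^{\epsilon n}$.

(1) Since $d_n=O(n^m)$, condition \eqref{h2} gives
$$\sum_nd_n\,\prob\{\log|a|>\epsilon n\}\leq
C\epsilon^{-m-1}\,\E\big[(\log^+|a|)^{m+1}\big]<\infty.$$
By the Borel--Cantelli lemma, almost surely
$\max_j|a_j^{(n)}|\leq e^{\epsilon n}$ for all large $n$. For such $n$ we get
$\|s_n\|\leq d_ne^{\epsilon n}b_n\leq e^{n(V+3\epsilon)}$.

(2) Choose $j$ with $\|S_j^n(x)\|=b_n(x)$. Then
$\|s_n(x)\|=b_n(x)\,|a_j^{(n)}-\zeta|$, where $\zeta\in\C$ depends only on the
other coefficients. A disc of radius $r\leq1$ has area at most $\pi r$, and it
meets $\R$ in a set of length at most $\pi r$. Conditioning on $\zeta$ and
using \eqref{h1}, we obtain for $t\geq0$
$$\prob\{V(x)-u_n(x)>\epsilon+t\}\leq\prob\{|a_j^{(n)}-\zeta|<e^{-nt}\}
\leq\pi Me^{-nt}.$$
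Integrate over $t\geq\epsilon$.
\end{proof}

\begin{prop}\label{key}
For each $n$ let $\sigma_n$ be a random positive measure on $X$ that is
independent of $s_n$ and has total mass $c$, a fixed constant. Then almost
surely
$$\int_X|u_n-V|\,d\sigma_n\to0.$$
\end{prop}

\begin{proof}
Fix $\epsilon>0$ and put $I_n=\int_X(V-u_n-2\epsilon)^+\,d\sigma_n$. Condition
on $\sigma_n$. Tonelli's theorem and Lemma \ref{point}(2) give
$\E[I_n]\leq c\pi Me^{-\epsilon n}$ for large $n$. This is summable, so
$I_n\to0$ almost surely. By Lemma \ref{point}(1), almost surely
$$\int_X|u_n-V|\,d\sigma_n\leq3\epsilon c+I_n\quad\text{for all large }n.$$
Let $n\to\infty$, and then let $\epsilon\to0$ along a sequence.
\end{proof}

\section{Almost everywhere convergence and expected distribution of zeros}

\begin{proof}[Proof of Theorem \ref{main}]
We prove almost sure convergence by induction on $k$, starting from
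$\Z_n^0=[X]=T^0$. Let $1\leq k\leq m$ and suppose that
$\Z_n^{k-1}\to T^{k-1}$ almost surely. Put
$$u_n=\tfrac1n\log\|s_n^k\|,\qquad\sigma_n=\Z_n^{k-1}\wedge\omega^{m-k+1}.$$
The measure $\sigma_n$ depends only on $s_n^1,\dots,s_n^{k-1}$, and it has mass
$\int_X\omega^m$ by \eqref{mass}. So Proposition \ref{key} applies. Fix an
outcome for which the transversality of \S\ref{sections} holds,
$\Z_n^{k-1}\to T^{k-1}$, and $\int_X|u_n-V|\,d\sigma_n\to0$. These outcomes
have probability one.

Let $\Phi$ be any smooth $(m-k,m-k)$-form. Subtracting \eqref{BT} from
\eqref{PL} gives
$$\la\Z_n^k-T^k,\Phi\ra
=\la\Z_n^{k-1}-T^{k-1},\ \omega\wedge\Phi+V\,dd^c\Phi\ra
+\la\Z_n^{k-1},\ (u_n-V)\,dd^c\Phi\ra.$$
The first term tends to $0$, because $\omega\wedge\Phi+V\,dd^c\Phi$ is a fixed
continuous form and the masses are bounded. By \eqref{trace}, the second term
has modulus at most $C\|dd^c\Phi\|_\infty\int_X|u_n-V|\,d\sigma_n$, which also
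tends to $0$. Hence $\Z_n^k\to T^k$, and the induction is complete.

Finally, \eqref{trace} and \eqref{mass} give
$|\la\Z_n^k,\Phi\ra|\leq C\|\Phi\|_\infty\int_X\omega^m$ almost surely. By
dominated convergence, $\E\la\Z_n^k,\Phi\ra\to\la T^k,\Phi\ra$.
\end{proof}

\begin{rem}
The proof does not use independence between different degrees $n$, and
\eqref{h2} enters only through $\max_j\log^+|a_j^{(n)}|=o(n)$. Suppose instead
that each of the $k$ sections takes its coefficients from its own i.i.d.\
sequence, $a_j^{(n)}=a_j$. Then \eqref{h2} can be replaced by
$\E[(\log^+|a|)^m]<\infty$, since this gives $\log^+|a_j|=o(j^{1/m})$ almost
surely by the Borel--Cantelli lemma. For $m=1$ this is the moment condition of
Ibragimov and Zaporozhets \cite{IZ}.
\end{rem}

\end{document}
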